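\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{\bf Local hidden symmetry behind every degeneracy that survives scalar potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou and Chen associated an antiunitary operator of square $-1$ with each two-fold level. Their operator is built from the two eigenvectors, acts only on their span, and changes when the Hamiltonian is perturbed. We consider Schr\"odinger operators with discrete spectrum in two or more dimensions, with any number of components, a smooth gauge field and a smooth matrix potential. We prove that a level of any multiplicity resists splitting by scalar potentials if and only if it is irreducible under the local symmetries, which act point by point and do not depend on the scalar potential. In particular, such a doublet is protected by a local antiunitary symmetry of square $-1$ or by a local $SU(2)$ symmetry. The second alternative cannot be omitted, and the theorem is false in one dimension.
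\end{abstract}

\section{Introduction}

A symmetry can force energy levels to coincide. A non-abelian group does so through its higher-dimensional representations, and an antiunitary operator of square $-1$ does so through Kramers' theorem \cite{Kramers,Wigner}. Levels can also be brought together by tuning parameters \cite{vNW,Herring}. Since Fock's treatment of the hydrogen atom \cite{Fock}, a degeneracy that needs no tuning has usually been taken as evidence of a symmetry that has yet to be found.

Hou and Chen \cite{HC} proposed a general statement of this kind. Given a doublet $\psi_1,\psi_2$ of any Hamiltonian, they formed the antilinear operator with
\begin{equation}
\Upsilon\psi_1=\psi_2,\qquad \Upsilon\psi_2=-\psi_1. \label{HCop}
\end{equation}
It commutes with the Hamiltonian and has square $-1$ on the doublet. It exists for a finely tuned crossing just as it does for a Kramers pair, so it does not tell us which perturbations a degeneracy will survive. Latent symmetries \cite{Rontgen} account for further degeneracies, but they provide a sufficient condition. What is still needed is a converse that starts from a robust degeneracy and produces a symmetry shared by all the perturbed Hamiltonians.

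The closest rigorous results concern generic spectra. Eigenvalues of scalar Schr\"odinger operators are simple for a generic potential \cite{Albert,Uhlenbeck,CH}. When a group is prescribed, generic irreducibility of Laplace eigenspaces was proved for certain finite covers \cite{Zelditch} and for free torus actions \cite{CJLS}. Morozov and Shelukhin \cite{MS} recently proved it for all finite groups, both for invariant metrics and for invariant potentials. They treat scalar operators and leave vector bundles for future work. On a bundle, first-order perturbation theory shows only that all normalized states of an unsplittable level have the same density. Canzani \cite{Canzani} excludes such levels by hypothesis. Brito and Marrocos \cite{BM} instead vary the gauge field, which changes the symmetries that we wish to detect.

In this paper, we keep the gauge field and the matrix potential fixed and arbitrary, and we assume no symmetry in advance. We prove that if scalar potentials cannot split one given level, then local symmetries account for its entire multiplicity. Compared with Ref.~\cite{HC}, we require the Hamiltonian to be a Schr\"odinger operator and the level to be robust, and we show that robustness is necessary. In return, the symmetry is local, is the same for all scalar potentials, and can be found without solving the eigenvalue problem. We then work out two examples and compare the result with protection by a given group. In dimension at least two, the theorem of Ref.~\cite{MS} on invariant potentials follows from the case of a flat gauge field.

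\section{Theorem}\label{theorem}

Let $M$ be a connected smooth Riemannian manifold of dimension $d$, with interior $M^\circ$ and a smooth, possibly empty, boundary. It need not be compact or complete. Wave functions are sections of a Hermitian or Euclidean vector bundle $E$ of finite rank, and
\begin{equation}
H=\nabla^*\nabla+\Phi . \label{H}
\end{equation}
Here $\nabla$ is a smooth metric connection and $\Phi$ is a smooth self-adjoint matrix potential, bounded below. Adding a constant, we take $\Phi\ge1$. Magnetic fields, Zeeman terms and spin--orbit terms linear in momentum all fit this form. We write
\[
I(u)=|\nabla u|^2+\langle u,\Phi u\rangle,\qquad
Q(u)=\int_M I(u),\qquad N(u)=\int_M|u|^2,
\]
and $Q_D,N_D$ for the integrals over a subset $D$. A quadratic form and its bilinear form are denoted by the same letter.

The boundary condition is given by a smooth field $\Pi$ of orthogonal projections on $E|_{\partial M}$. The form domain $\cD$ of $H$ is the $Q$-closure of the smooth compactly supported sections with $\Pi u=u$ on $\partial M$. Thus $\Pi=0$ is the Dirichlet condition and $\Pi=1$ is the Neumann condition. We assume that $\cD$ embeds compactly in $L^2$, so that the spectrum is discrete. This covers particles in a box, confining potentials on $\mathbb R^d$, and Bloch Hamiltonians at a fixed quasimomentum.

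To treat linear and antilinear operators together, we regard all spaces as real, with the real part of the inner product, unless we say otherwise. A \emph{local symmetry} is a smooth field $T(x)$ of real-linear maps of the fibers such that
\begin{equation}
\nabla T=0,\qquad [T,\Phi]=0,\qquad [T,\Pi]=0. \label{sym}
\end{equation}
Such a field is determined by its value at one point. The local symmetries therefore form a finite-dimensional algebra $\cA$, which is closed under transposition. They commute with $H+V$ for every real scalar potential $V$.

Conversely, let a bounded real-linear operator $T$ commute with $H+V$ for all real $V\in C_c^\infty(M^\circ)$. It commutes with every $V$, so it is multiplication by a matrix field. It preserves $\bigcap_k\operatorname{dom}H^k$, so this field is smooth by elliptic regularity. The first-order and zeroth-order parts of $[H,T]=0$ give the first two equations in (\ref{sym}). The third holds because $T$ and its transpose preserve $\cD$. Hence $\cA$ contains every symmetry shared by the family $H+V$.

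We call a level \emph{stable} if, for each real $V\in C_c^\infty(M^\circ)$, the eigenvalues of $H+tV$ issuing from it are all equal for sufficiently small $|t|$. We prove the following theorem:

\medskip
{\em Let $d\ge2$. A level of $H$ is stable if and only if its eigenspace is an irreducible $\cA$-module. Moreover, let $\mathcal V$ be a Fr\'echet space of smooth real functions that contains $C_c^\infty(M^\circ)$ and embeds continuously in $L^\infty$. Then, for a residual set of $V\in\mathcal V$, every eigenspace of $H+V$ is an irreducible $\cA$-module.}
\medskip

\emph{Proof}--We use Rellich's theorem \cite{Kato}: in a real-analytic one-parameter family of self-adjoint operators, an isolated eigenvalue of finite multiplicity continues as analytic branches with analytic eigenprojections. We also use two elementary facts. The orthogonal complement of a submodule is a submodule. If two orthogonal projections commute with $\cA$ and differ by less than $1$ in norm, their ranges are isomorphic modules.

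By the second fact, the spectral subspace issuing from an irreducible eigenspace stays irreducible when a small bounded potential is added. It therefore carries a single eigenvalue, and the level is stable.

For the converse, suppose that $\lambda_0$ is stable and that its eigenspace $\cE$, of real dimension $r$, is reducible. We will follow this level while $M$ is cut into small balls, and then show that thin wires attached to the balls can split it. Simulating networks by thin structures is a classical device \cite{CdV,CS}, and the use of negative conductances to make networks planar goes back to Ref.~\cite{Schroder}. We prove the versions that we need.

\step{Step 1: from potentials to weights.}
Let $g$ be the distance from $\lambda_0$ to the rest of the spectrum. Let $V\in\mathbb R+C_c^\infty(M^\circ)$ with $\sup|V|<g/2$. For $0\le t\le1$, exactly $r$ eigenvalues of $H+tV$ lie within $g/2$ of $\lambda_0$. Their analytic branches agree for small $t$, and hence at $t=1$. Thus
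\begin{equation}
\dim\ker(H+V-\lambda_0)\in\{0,r\}. \label{ker}
\end{equation}

By a \emph{weighted form} we mean
\[
q(u)=\int_M \bigl(\omega I(u)+U|u|^2\bigr),
\]
where $\omega,U$ are bounded measurable functions, $\inf\omega>0$ and $U\ge0$. Let also $n(u)=\int\rho|u|^2$ with $\rho\ge0$ bounded and measurable. Put $Q_t=(1-t)Q+tq$ and $N_t=(1-t)N+tn$, and consider the problem
\begin{equation}
Q_t(u,w)=\lambda N_t(u,w)\quad\hbox{for all }w\in\cD. \label{pencil}
\end{equation}
On the Hilbert space $(\cD,Q)$, represent $Q_t$ and $N_t$ by operators $A_t$ and $B_t$. The numbers $\mu=1/\lambda$ are the positive eigenvalues of $J_t=A_t^{-1/2}B_tA_t^{-1/2}$. This operator is compact, self-adjoint and analytic in $t\in[0,1]$, and it commutes with $\cA$.

By the min--max principle, the $r$ eigenvalues of (\ref{pencil}) issuing from $\lambda_0$ stay separated from the others on an interval $[0,t_0]$. Here $t_0>0$ depends on $\omega,U,\rho$ only through their bounds. We claim that these $r$ eigenvalues coincide on $[0,t_0]$.

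First let $\omega,U,\rho\in\mathbb R+C_c^\infty(M^\circ)$. Set $s=(1-t+t\omega)^{1/2}$ and $\psi=su$. With $\Delta=\operatorname{div}\operatorname{grad}$, integration by parts gives
\begin{gather*}
Q_t(u)-\lambda N_t(u)=Q(\psi)+\int_M(V-\lambda_0)|\psi|^2,\\
V=\lambda_0+\frac{\Delta s}{s}+\frac{tU-\lambda(1-t+t\rho)}{s^2}.
\end{gather*}
This $V$ tends uniformly to zero as $(t,\lambda)\to(0,\lambda_0)$. By (\ref{ker}), each eigenvalue near $\lambda_0$ has multiplicity $r$ for small $t$. Analyticity extends this to $[0,t_0]$.

General coefficients are almost-everywhere limits of such smooth ones with the same bounds. Then $A_t$ and $A_t^{-1/2}$ converge strongly, and $B_t$ converges in norm because $\cD\subset L^2$ is compact. So $J_t$ converges in norm, and the claim follows.

\step{Step 2: choice of the balls.}
An \emph{edge} is a geodesic segment of positive length that is shorter than the injectivity radius at each of its points, measured in a fixed extension of $M$ beyond its boundary. It must lie in $M^\circ$, except that one endpoint may meet $\partial M$ transversally. A \emph{polygon} $\gamma$ is a path made of edges, and $P_\gamma$ denotes parallel transport along it.

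Fix $p\in M^\circ$. Let $\cB$ be the real algebra of maps of $E_p$ generated by the identity and by
\begin{equation}
P_\gamma,\qquad P_\gamma^{-1}\Phi(y)P_\gamma,\qquad P_\gamma^{-1}\Pi(y)P_\gamma. \label{gens}
\end{equation}
The polygons start at $p$ and lie in $M^\circ$ before their last point. In the three cases they end at $p$, at $y\in M^\circ$ and at $y\in\partial M$, respectively. A map of $E_p$ commutes with $\cB$ exactly when parallel transport extends it to a solution of (\ref{sym}). Since $\cB$ is closed under transposition, the double commutant theorem gives
\begin{equation}
\cB=\{X:\ [X,T(p)]=0\hbox{ for all }T\in\cA\}. \label{bicomm}
\end{equation}
Finitely many of the elements (\ref{gens}) generate $\cB$. Let $C$ be the union of their polygons and $p$. It is compact, and it has measure zero because $d\ge2$.

For a small closed geodesic ball, consider the span of the Neumann eigensections of (\ref{H}) on that ball with eigenvalues at most $2\lambda_0$. For a fixed center and all sufficiently small radii, no nonzero element of this span vanishes at any point of the ball. To see this, take counterexamples $u_k$ with radii $a_k\to0$. Rescale them to the unit ball and normalize them in $L^2$. The rescaled operators $H_k$ and their boundary conditions converge smoothly to the Euclidean Neumann problem, and $\|H_k^mu_k\|\le(2\lambda_0a_k^2)^m$ for all $m$. By elliptic estimates, a subsequence of $u_k$ converges uniformly to a nonzero constant, which is a contradiction.

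Vitali's covering theorem gives countably many disjoint closed balls of this kind in $M^\circ\setminus C$ that cover almost all of $M$. Let $D=\bigcup_jD_j$ be the union of finitely many of them, and put $\Omega=M\setminus D$. As balls are added, multiplication by $1_\Omega$ tends strongly to zero on $L^2$, and hence in norm as a map $\cD\to L^2$. We can therefore fix $D$ so that
\begin{equation}
N_\Omega\le\theta Q\quad\hbox{on }\cD,\qquad \theta=\frac1{8\lambda_0}. \label{theta}
\end{equation}
The set $\Omega^\circ=M^\circ\setminus D$ is connected, again because $d\ge2$.

Let $L_j$ be the above span on $D_j$ and let $L=\bigoplus_jL_j$. Write also $L=\bigoplus_\nu L(\nu)$, where $L(\nu)$ is the Neumann eigenspace of $D$ with eigenvalue $\nu\le2\lambda_0$. Fix points $x_j\in\partial D_j$. By construction, evaluation $L_j\to E_{x_j}$ is an injective map of modules.

A quadratic form is \emph{invariant} if its symmetric operator commutes with $\cA$. Let $\cS$ be the finite-dimensional space of invariant forms on $L$. For $R\in\cS$, let $R_\nu$ be the operator of $R|_{L(\nu)}$ with respect to $N_D$. Define
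\[
\cZ=\{R\in\cS:\ \hbox{some }R_\nu\hbox{ has a reducible eigenspace}\}.
\]
Suppose that $L(\nu)$ is a sum of $m_\nu$ irreducible modules. Then $R_\nu$ has a reducible eigenspace exactly when it has fewer than $m_\nu$ distinct eigenvalues, that is, when $1,R_\nu,\dots,R_\nu^{m_\nu-1}$ are linearly dependent. Hence $\cZ$ is the zero set of the polynomial
\begin{equation}
\mathcal P(R)=\prod_\nu\det\bigl(\operatorname{tr}R_\nu^{a+b}\bigr)_{0\le a,b<m_\nu}. \label{poly}
\end{equation}

\step{Step 3: following the level into the balls.}
The \emph{response} of a weighted form $q$ is
\[
R_q(f)=\min\{q(u):u\in\cD,\ u|_D=f\}.
\]
It is a bounded invariant form on $H^1(D;E)$. We claim that
\begin{equation}
R_q|_L\in\cZ\quad\hbox{for every weighted form }q. \label{inZ}
\end{equation}

Take $\varepsilon>0$ with $\varepsilon q\le\theta Q$. Apply Step 1 to the weighted form $Q_D+\varepsilon q$ and to $n=N_D$, so that
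\[
Q_t=Q_D+(1-t)Q_\Omega+t\varepsilon q,\qquad N_t=N_D+(1-t)N_\Omega.
\]
We obtain a branch $\mu(t)$ with $\mu(0)=1/\lambda_0$ and an eigenprojection of rank $r$. Since $|\mu'|\le\|J_t'\|$, Rellich's theorem continues both as long as $\mu$ stays away from zero. The projection commutes with $\cA$ by analyticity, so its range remains isomorphic to $\cE$.

We have $\mu\le1$, because $N_t\le Q_t$. For an eigenvector on this branch with $Q_t(u)=1$, differentiation and (\ref{theta}) give
\begin{align*}
\mu'&=-N_\Omega(u)+\mu Q_\Omega(u)-\mu\varepsilon q(u)\\
&\ge(\mu-2\theta)Q_\Omega(u)-2\theta Q_D(u).
\end{align*}
Thus $\mu'\ge-2\theta$ whenever $\mu\ge2\theta$. As $\mu(0)=8\theta$, the branch reaches $t=1$ with $\mu(1)\ge6\theta$.

At $t=1$, an eigenvector is $q$-orthogonal to the sections vanishing on $D$, so it is the minimizing extension of its restriction to $D$. We obtain a number $\lambda_\varepsilon\le4\lambda_0/3$ and a module $\cF_\varepsilon\cong\cE$ in $H^1(D;E)$ such that
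\begin{equation}
Q_D(f,w)+\varepsilon R_q(f,w)=\lambda_\varepsilon N_D(f,w) \label{eff}
\end{equation}
for all $f\in\cF_\varepsilon$ and $w\in H^1(D;E)$.

Along a sequence $\varepsilon\to0$, we have $\lambda_\varepsilon\to\nu$, and $N_D$-orthonormal bases of $\cF_\varepsilon$ converge weakly in $H^1$ and strongly in $L^2$. The limits span a module $\cF\cong\cE$ in $L(\nu)$. For $w\in L(\nu)$, Eq.~(\ref{eff}) becomes
\[
R_q(f,w)=\frac{\lambda_\varepsilon-\nu}{\varepsilon}\,N_D(f,w).
\]
Taking $f$ to be a basis vector and $w$ its limit shows that the quotient converges. Hence $\cF$ lies in a single eigenspace of $R_q|_{L(\nu)}$. That eigenspace is reducible, which proves (\ref{inZ}).

\step{Step 4: thin wires.}
For an edge $e$ of length $\ell$ from $y$ to $z$, let $h_e(\xi,\zeta)$ be the minimum of $\int_e(|\nabla_su|^2+\langle u,\Phi u\rangle)\,ds$ with $u(y)=\xi$ and $u(z)=\zeta$. Write its cross term as $-2\langle\zeta,b_e\xi\rangle$. In a parallel frame, the minimizer is the linear interpolation up to $O(\ell^2)$. With $\zeta'=P_e^{-1}\zeta$ and $\Phi=\Phi(y)$, this gives
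\begin{equation}
h_e=\frac{|\zeta'-\xi|^2}{\ell}+\frac\ell3\bigl(\langle\xi,\Phi\xi\rangle+\langle\zeta',\Phi\xi\rangle+\langle\zeta',\Phi\zeta'\rangle\bigr)+O(\ell^2), \label{short}
\end{equation}
and therefore
\begin{equation}
\ell\,b_e=P_e\Bigl(1-\frac{\ell^2}6\Phi(y)+O(\ell^3)\Bigr). \label{trans}
\end{equation}
The errors are uniform on compact sets.

A \emph{network} $\Gamma$ is a finite simple graph drawn in $M$ with such edges. It has one \emph{terminal} vertex at each $x_j$, and its other, \emph{internal}, vertices lie in $\Omega$. Each edge lies in $\Omega^\circ$, except possibly for one endpoint, which is a terminal or lies on $\partial M$. There the edge is transversal to $\partial D$ or $\partial M$. Distinct vertices may be drawn at the same point, and edges may cross or overlap. The network is \emph{embedded} if the drawing is injective.

Give each edge a real weight $w_e$ and each internal vertex a real weight $\tau_v$. The energy of the network is
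\[
\cH_\Gamma(\xi)=\sum_{e=yz}w_eh_e(\xi_y,\xi_z)+\sum_v\tau_v|\xi_v|^2,
\]
where $\xi_v\in E_v$, and $\Pi\xi_v=\xi_v$ if $v\in\partial M$. Suppose that its block in the internal variables is invertible. Eliminating these variables by the Schur complement and setting $\xi_{x_j}=f(x_j)$ then defines a response $R_\Gamma\in\cS$. We claim that $R_\Gamma\in\cZ$ for every embedded network whose response is defined.

For a fixed drawing, $\mathcal P(R_\Gamma)$ is a rational function of the weights. It is therefore enough to treat positive weights, for which $R_\Gamma(f)$ is the minimum of the energy.

Move each vertex $v$ independently to a uniformly distributed point $v'$ within a small distance $\eta$. Vertices on $\partial D$ or $\partial M$ are moved within that hypersurface. The edges follow their endpoints, giving a random network $\Gamma'$ with the same weights. Define $\omega_\eta$ and $U_\eta$ by requiring, for compactly supported continuous $\varphi$,
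\[
\int\omega_\eta\varphi=\eta\int\varphi+\mathbb E\sum_ew_e\int_{e'}\varphi\,ds,\qquad
\int U_\eta\varphi=\mathbb E\sum_v\tau_v\varphi(v').
\]
The density $\omega_\eta$ is bounded. Indeed, on either half of an edge, fix the far endpoint. The map from the near endpoint and the position along the edge to $M$ is then a submersion; at a hypersurface this uses transversality.

The measure $U_\eta$ is a bounded density plus a bounded, compactly supported surface density on $\partial M$. Spreading the latter over a collar of width $\delta$ changes its quadratic form by $O(\delta^{1/2})Q$. Hence the form $q_\eta$ with coefficients $\omega_\eta,U_\eta$ is a norm limit of weighted forms, and $R_{q_\eta}|_L\in\cZ$ by (\ref{inZ}). It remains to show that $R_{q_\eta}(f)\to R_\Gamma(f)$ for each $f\in L$.

Discarding the derivatives normal to the edges gives
\[
q_\eta(u)\ge\mathbb E\,\cH_{\Gamma'}\bigl((u(v'))_v\bigr).
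\]
This holds for smooth sections, and it extends to $\cD$ by density and the trace theorem. Therefore $R_{q_\eta}(f)\ge\mathbb E R_{\Gamma'}(f)$. The right side tends to $R_\Gamma(f)$, since $f$ is smooth on the closed balls.

In the other direction, for a fixed smooth compactly supported $u\in\cD$,
\begin{equation}
q_\eta(u)\longrightarrow\sum_ew_e\int_eI(u)\,ds+\sum_v\tau_v|u(v)|^2. \label{upper}
\end{equation}
Choose such a section $u_0$ that equals $f$ on $D$ and takes the minimizing values at the vertices. On each edge, the minimizer differs from $u_0$ by a section vanishing at the endpoints. Approximate this difference in $H^1(e)$, and the negative of the normal derivative of $u_0$ in $L^2(e)$, by smooth data supported in the interior of $e$. In tubular coordinates, these data are the value and normal derivative of a smooth section supported away from $D$, $\partial M$ and the other edges. Adding these sections to $u_0$ makes the limit (\ref{upper}) arbitrarily close to $R_\Gamma(f)$. This proves the claim.

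\step{Step 5: crossing wires.}
We now show that $R_\Gamma\in\cZ$ for every network whose response is defined. Delete the edges of weight zero. The response depends continuously on the positions of the internal vertices, and $\cZ$ is closed, so we may put these vertices in general position. For $d\ge3$, the network is then embedded. For $d=2$, it is embedded apart from finitely many transversal double crossings in $\Omega^\circ$.

At each crossing $z_0$, let $z_1,\dots,z_4$ be the points at distance $\delta$ on the four half-edges, in cyclic order. Make these five points vertices with $\tau=0$. Keep the old weights on the outer pieces of the edges, and give the four spokes $z_0z_i$ the weight $4c\delta$, where $c>0$. Add the four edges $z_iz_{i+1}$, with $z_5=z_1$, and give each the weight $-c$ times its length. For small $\delta$, the new network is embedded.

By (\ref{short}), the energy of the eight short edges tends, as $\delta\to0$, to
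\[
4c\sum_{i=1}^4|\xi_i-\xi_0|^2-c\sum_{i=1}^4|\xi_i-\xi_{i+1}|^2 .
\]
Eliminating $\xi_0$ turns the first term into $c\sum_{i<k}|\xi_i-\xi_k|^2$. What remains is
\[
c\bigl(|\xi_1-\xi_3|^2+|\xi_2-\xi_4|^2\bigr).
\]
On the subspace $\xi_1=\xi_3$, $\xi_2=\xi_4$, the total limiting energy is that of $\Gamma$ with its edges subdivided. Subdividing an edge of nonzero weight changes neither the response nor the invertibility of the internal block. Block inversion now shows that the limiting response is defined for large $c$ and tends to $R_\Gamma$ as $c\to\infty$. Letting first $\delta\to0$ and then $c\to\infty$, we conclude from Step 4 that $R_\Gamma\in\cZ$.

\step{Step 6: loops produce every invariant form.}
Joining networks only at their terminals adds their responses. Multiplying all weights by a nonzero real number multiplies the response by that number. By Step 5, $\cZ$ therefore contains the linear span of all responses.

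Let $\cT_j$ be the span of the responses of single loops at $x_j$, regarded as forms on $E_{x_j}$. Take a loop with $m\ge3$ edges of weight $1$ and internal weights $\tau_i=1/t_i$. Let $\cH_{00},\cH_{01},\cH_{10},\cH_{11}$ be the terminal and internal blocks of its edge energy, and let $\Theta$ act as $t_i$ at the $i$th internal vertex. For small nonzero $t_i$, the response has the matrix
\[
\cH_{00}-\sum_{k\ge0}\cH_{01}\Theta(-\cH_{11}\Theta)^k\cH_{10}.
\]
Every Taylor coefficient belongs to $\cT_j$. The coefficient of $t_1\cdots t_{m-1}$ comes from the walks that visit each internal vertex exactly once. These are the two traversals of the loop, so the coefficient is
\begin{equation}
-2\langle\xi,\ b_{e_m}\cdots b_{e_1}\xi\rangle, \label{word}
\end{equation}
with a factor $\Pi(v)$ inserted at each vertex $v\in\partial M$.

Let $\cM(y,z)$ be the real span of these ordered products over polygons from $y$ to $z$ with network edges and with intermediate vertices in $\Omega$. These spaces are closed, being finite-dimensional, and they multiply under concatenation at points of $\Omega^\circ$. Subdividing edges and using (\ref{trans}) shows that they contain the parallel transports, with $\Pi$ inserted at each visit to $\partial M$. For a short edge starting at $y\in\Omega^\circ$, the space $\cM(y,y)$ contains $1=P_e^{-1}P_e$ and $P_e^{-1}b_e$. Hence it contains
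\[
\lim_{\ell\to0}\ 6\ell^{-2}\bigl(1-\ell P_e^{-1}b_e\bigr)=\Phi(y).
\]
Since $C\subset\Omega$, it follows that $\cM(p,p)\supset\cB$.

Join $x_j$ to $p$ by a polygon $\gamma$ through $\Omega^\circ$. By (\ref{word}), $\cT_j$ contains $\langle\xi,P_\gamma^{-1}XP_\gamma\xi\rangle$ for all $X\in\cB$. By (\ref{bicomm}), it thus contains every invariant form on $E_{x_j}$. Every invariant form on $L_j$ is the pullback of such a form, since we can carry it to the image of $L_j\to E_{x_j}$ and extend it by zero on the orthogonal complement. Consequently $\cZ$ contains every direct sum of invariant forms on the $L_j$.

Now decompose each $L_j\cap L(\nu)$ orthogonally into irreducible modules. Take the form that is a different multiple of $N_D$ on each summand, with no cross terms. It is such a direct sum, but all its eigenspaces are irreducible, so it does not lie in $\cZ$. This contradiction proves that a stable level is irreducible.

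Finally, consider the set of $V\in\mathcal V$ for which the $k$th eigenvalue of $H+V$ has an irreducible eigenspace. It is open by the argument at the beginning of the proof. If that eigenspace is reducible, we apply what we have proved to $H+V$, which has the same algebra $\cA$. An arbitrarily small perturbation then lowers the multiplicity, and after finitely many such perturbations the eigenspace is irreducible. The set is therefore dense, and intersecting over $k$ completes the proof. \hfill$\square$

\medskip
We next express the theorem in terms of unitary and antiunitary operators, following the classification of Wigner and Dyson \cite{Wigner,Dyson}. Let $E$ be Hermitian, and count multiplicities over $\mathbb C$. A \emph{sector} is a complex subbundle preserved by parallel transport, $\Phi$ and $\Pi$. Decompose $E=\bigoplus_aE_a$ orthogonally into minimal sectors; $H+V$ does not couple them. Two of them are \emph{equivalent} if a local symmetry maps one unitarily or antiunitarily onto the other. A minimal sector is of \emph{Kramers type} if it has an antiunitary local symmetry of square $-1$. We obtain the following corollary:

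\medskip
{\em Let $d\ge2$. A stable level occupies exactly the sectors of one equivalence class. If there are $k$ of them, its multiplicity is $2k$ for Kramers type and $k$ otherwise. In particular, a stable doublet is protected, on the sum of the sectors that it occupies, by a local antiunitary symmetry $\Upsilon$ with $\Upsilon^2=-1$ or by a local $SU(2)$ symmetry.}
\medskip

\emph{Proof}--The projections $\pi_a$ onto the sectors lie in $\cA$, and so do the linear and antilinear parts of any element of $\cA$. By Schur's lemma, a nonzero linear or antilinear local symmetry $E_a\to E_b$ is a multiple of a unitary or antiunitary one. For $a=b$, the linear ones are scalars. An antiunitary one, if it exists, is then unique up to a phase. Its square is a phase that commutes with it, and so equals $\pm1$.

The eigenspace splits as $\cE=\bigoplus_a\cE_a$. By the theorem, $\cE_b=\pi_b\cA\pi_a\psi$ for every nonzero $\psi\in\cE_a$. Hence the occupied sectors are equivalent. Conversely, equivalent sectors have the same spectrum.

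Now take $b=a$. If $E_a$ has no antiunitary symmetry, then $\cE_a=\mathbb C\psi$. If it has one of square $+1$, we may choose $\psi$ fixed by it, and again $\cE_a=\mathbb C\psi$. For Kramers type, $\cE_a$ has the orthogonal basis $\psi,\Upsilon\psi$. This gives the multiplicities.

A doublet therefore occupies one sector of Kramers type or two equivalent sectors. If two sectors are related by an antiunitary map $T$, then $\Upsilon(u,w)=(-T^{-1}w,Tu)$ is antiunitary with square $-1$. If they are related by a unitary map, their sum is $E_a\otimes\mathbb C^2$, and $SU(2)$ acts on the second factor. \hfill$\square$

\medskip
Suppose in particular that $E$ itself is a minimal sector. Then one stable degenerate level forces an antiunitary operator $\Upsilon$ on the whole Hilbert space, with $\Upsilon^2=-1$ and $[\Upsilon,H+V]=0$ for all $V$. All levels are degenerate, and generically they are exactly two-fold. On each doublet, with $\psi_2=\Upsilon\psi_1$, this one operator restricts to the operator (\ref{HCop}) of Hou and Chen.

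\section{Examples: a spin-1/2 particle and a one-dimensional system}

Consider a two-component particle in a bounded connected domain of $\mathbb R^d$, $d\ge2$, with Dirichlet walls and coefficients smooth up to the boundary:
\[
H=\sum_{k=1}^d(-i\partial_k-a_k-\mathbf A_k\cdot\boldsymbol\sigma)^2+h_0+\mathbf h\cdot\boldsymbol\sigma .
\]
A sector of rank one cannot be of Kramers type. By the corollary, a stable degenerate level thus requires one of the two symmetries on all of $\mathbb C^2$.

An antiunitary map of $\mathbb C^2$ with square $-1$ is a phase times $\sigma_yK$, where $K$ is complex conjugation. It commutes with a Hermitian matrix exactly when that matrix is scalar, and with a unitary matrix exactly when its determinant is $1$. Only scalars commute with $SU(2)$. Conversely, a map that commutes with all holonomies extends by parallel transport. Hence a stable degenerate level exists if and only if
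\[
\mathbf h\equiv0,\quad\hbox{and the holonomies all lie in }SU(2)\hbox{ or are all scalar}.
\]
The three constraints $h_x=h_y=h_z=0$ of the two-level system in Ref.~\cite{HC} reappear at every point, together with a condition on the gauge field.

As an illustration, take a simply connected planar dot with $\mathbf h=0$, orbital magnetic field $B=\partial_1a_2-\partial_2a_1$, and constant Rashba and Dresselhaus couplings,
\[
\mathbf A_1\cdot\boldsymbol\sigma=\alpha\sigma_y+\beta\sigma_x,\qquad
\mathbf A_2\cdot\boldsymbol\sigma=-\alpha\sigma_x-\beta\sigma_y.
\]
The curvature is
\[
[\nabla_1,\nabla_2]=-i\bigl(B+2(\alpha^2-\beta^2)\sigma_z\bigr).
\]
Stable degeneracy occurs exactly when $B\equiv0$ or $\alpha=\pm\beta$. The first case is time reversal, and the second is the known symmetry of the persistent spin helix \cite{SEL,BOZ}. The theorem shows that there is no other case.

If $\alpha=\pm\beta$ and $B\not\equiv0$, an antilinear local symmetry must commute with $-iB$, so it vanishes. All levels are then degenerate for every $V$, yet no antiunitary operator commutes with all $H+V$. The $SU(2)$ alternative in the corollary is therefore needed.

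The condition $d\ge2$ is also needed. Let $\gamma_1,\dots,\gamma_7$ be anticommuting Hermitian $8\times8$ matrices of square $1$. They generate the full matrix algebra, and $\gamma_1\cdots\gamma_7=\pm i$. On $[0,1]$ with Dirichlet conditions, take
\[
H=-\frac{d^2}{dx^2}+\Phi(x),\qquad \Phi(x)=8+\sum_{a=1}^7x^a\gamma_a.
\]
A local symmetry is constant and commutes with each $\gamma_a$. It commutes with their product, so it is complex-linear, and hence it is a scalar. The irreducible $\cA$-modules thus have complex dimension one.

Nevertheless, every level of every $H+V$ has multiplicity $4$ or $8$. For real $\lambda$, put $W=\Phi+V-\lambda$, and solve $S''=WS$ with $S(0)=0$ and $S'(0)=1$. Since $S^\dagger S'$ is Hermitian, the matrices $Y_\pm=S'\pm iS$ satisfy $Y_\pm^\dagger Y_\pm=S'^\dagger S'+S^\dagger S>0$. Thus $Z=Y_+Y_-^{-1}$ is unitary, and differentiation gives
\[
Z'=\tfrac i2\bigl[(1+W)+(1-W)Z+Z(1-W)+Z(1+W)Z\bigr],\qquad Z(0)=1.
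\]
The complex span of $1,\gamma_1,\dots,\gamma_7$ is closed under $XY+YX$, and hence under $XYX$; it is a complexified spin factor \cite{JvNW}. Therefore $Z$ stays in this span, say $Z=z_0+\sum_az_a\gamma_a$.

The matrix $\sum_az_a\gamma_a$ is normal and traceless, and its square is scalar. So it is zero or has two eigenvalues of multiplicity four. Since $Z-1=2iSY_-^{-1}$, the multiplicity of $\lambda$ is
\[
\dim\ker S(1)=\dim\ker(Z(1)-1)\in\{0,4,8\}.
\]
An eight-fold level is either stable or splits into four-fold levels, and four-fold levels are stable. In one dimension, there are thus stable degeneracies that no symmetry of the family explains.

\section{Relationship between local symmetry and a prescribed symmetry group}

A group of isometries moves points, whereas the symmetries (\ref{sym}) do not. The two notions agree after passing to the space of orbits. Let a compact Lie group $G$ act isometrically on a closed connected Riemannian manifold $X$. We show the following:

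\medskip
{\em Suppose that (a) $G$ is finite and $\dim X\ge2$, or that (b) the action is free, $\dim X/G\ge2$, and the connection orthogonal to the orbits has dense holonomy in $G$. Then, for a residual set of smooth invariant potentials $V$, every real eigenspace of $-\Delta+V$ is an irreducible representation of $G$.}
\medskip

\emph{Proof}--Let $W$ be a finite-dimensional orthogonal representation of $G$. We first show that, on equivariant maps $X\to W$, the operator $1-\Delta$ has the form (\ref{H}) with $\cA=\operatorname{End}_G(W)$.

In case (a), we may assume that the action is effective. Let $\Sigma$ be the union of the fixed-point components of codimension at least two of the nontrivial elements. It has zero $H^1$ capacity, and $X\setminus\Sigma$ is connected. Outside $\Sigma$, each stabilizer is trivial or is generated by one reflection. Hence $M=(X\setminus\Sigma)/G$ is a connected manifold whose boundary consists of the mirrors.

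Equivariant $H^1$ maps form the space $\cD$ of a flat bundle over $M$ with fiber $W$, where $\Pi=(1+g)/2$ on the mirror of a reflection $g$. A parallel field $T$ lifts to a locally constant equivariant map into $\operatorname{End}(W)$, defined away from the mirrors. It commutes with $\Pi$ exactly when it has no jump across them. It is then constant and commutes with $G$.

In case (b), let $M=X/G$. The Dirichlet integral of an equivariant map is
\[
\int_M m\,\bigl(|\nabla u|^2+\langle u,\Phi_0u\rangle\bigr),
\]
where $m$ is the volume of the orbit and $\Phi_0$ is quadratic in the Lie algebra action. Replacing $u$ by $\sqrt m\,u$ removes $m$ and adds a smooth scalar potential. Since the holonomy is dense, the parallel fields are exactly $\operatorname{End}_G(W)$, and these commute with $\Phi_0$.

In both cases, apply the theorem to the countably many $W$ that are sums of two irreducible representations, and intersect the residual sets. A real eigenspace $\cE$ on $X$ corresponds to the eigenspace $(\cE\otimes W)^G$ on $M$. If $\cE$ contained a direct sum $\cE_1\oplus\cE_2$ of two irreducible representations, we could take $W=\cE_1\oplus\cE_2$. Then $(\cE_1\otimes W)^G$ and $(\cE_2\otimes W)^G$ would be independent nonzero submodules, contradicting irreducibility. \hfill$\square$

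\medskip
Case (a) is Theorem 2 of Ref.~\cite{MS} in dimension at least two, where it is proved by equivariant transversality. We do not recover the other results of that paper, such as those on varying metrics. Case (b) allows non-abelian groups of positive dimension while the metric is held fixed.

Some condition on the metric is necessary in case (b). On a product $M\times SU(2)$ with a round second factor, the right translations commute with every left-invariant potential, and they keep eigenspaces reducible under left translations. For a free action with $\dim X/G\ge2$ and arbitrary holonomy, the theorem still determines the generic degeneracy, through the possibly larger algebra $\cA$.

\section{Conclusion}

For multicomponent Schr\"odinger operators in dimension at least two, we have shown that a level survives scalar potentials exactly when it is irreducible under the local symmetries. The hidden symmetry of a stable level is thus determined by the holonomy, the matrix potential and the boundary condition. For a doublet, it is an antiunitary operator of square $-1$ or an $SU(2)$ action, and the corollary gives all higher multiplicities. Every remaining degeneracy is removed by an arbitrarily small scalar potential.

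The proof requires smooth coefficients, a discrete spectrum, and potentials that can be placed anywhere in configuration space. It does not cover lattice Hamiltonians or Dirac operators. The one-dimensional example shows that the statement cannot hold for arbitrary families of Hamiltonians.

\end{document}
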